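\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo,enumerate,geometry,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\emph{#1.} }{\hfill $\square$ \vspace{5pt}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\FF}{\mathbb{F}}

\title{Re-equilibration in matching markets is P-complete,\\ even under the law of aggregate demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the re-equilibration dynamics of a matching market can be replaced by a direct computation. We construct a fixed sequence of markets whose choice functions are path-independent, satisfy the law of aggregate demand, and can be evaluated in polylogarithmic parallel time. Given the workers who enter, deciding whether the stable matching employs all of them is $\PP$-complete. In a second fixed sequence, the join of two worker-quasi-stable matchings takes one round of choices, while their meet is $\PP$-hard. Unless $\NC=\PP$, this answers in the negative a question of Bonifacio, Juarez, and Manasero. The same construction shows that matroid intersection with rank functions in $\NC$ is $\PP$-complete.
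\end{abstract}

\section{Introduction}

In two-sided matching markets, stability is usually reached by iteration. Workers apply, firms keep the applicants they like best, and those who are displaced apply elsewhere. When choice functions are path-independent, the stable matchings form a lattice \citep{blair}, and \citet{bjm} compute its operations in this way: one round of choices produces a ``quasi-stable'' matching, and a Tarski operator then re-equilibrates it. Quasi-stable matchings form a lattice as well, with an explicit join. \citet{bjm} ask whether the meet can also be computed directly, and point out that this is unknown even under the law of aggregate demand. Behind this lies a more basic question: must re-equilibration be carried out step by step, or can its outcome be written down at once?

The law of aggregate demand is the setting in which a shortcut seems most likely. Under it, the lattice operations on \emph{stable} matchings need no re-equilibration \citep{alkan,fleiner}. Moreover, one extra applicant causes at most one extra rejection, so lay-off chains never branch. Such a market appears unable to copy information, and copying is what the usual proofs of inherent sequentiality require.

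This observation has shaped the study of the one-to-one model, where \citet{gi} raised the problem of finding stable matchings in parallel. \citet{ms}, \citet{subramanian}, and \citet{feder} view a market as a network of gates without fan-out. Stable marriage turns out to be equivalent to evaluating comparator circuits, a problem that is conjectured not to be $\PP$-complete \citep[see][]{cfl}. \citet{fmp} solve it in time roughly the square root of the input size. To our knowledge, no $\PP$-hardness result was available under the law of aggregate demand for choice functions that are themselves easy to evaluate in parallel.

Here we show that the absence of branching does not make re-equilibration easy. We construct one market of each size, in which every choice can be computed in polylogarithmic parallel time and the law of aggregate demand holds. The only input is the set of workers who take part. Deciding whether they all find a job is $\PP$-complete (Theorem \ref{main}). We then build a second sequence of markets in which the meet of two worker-quasi-stable matchings is $\PP$-hard (Theorem \ref{meet}). Hence, unless every polynomial-time computation can be parallelized, neither object is given by an expression of polynomial size and polylogarithmic depth in set operations and choice functions. Since the markets are fixed, knowing the firms' rules in advance does not help.

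The construction also applies to markets with salaries. It makes competitive equilibrium with two gross-substitutes firms $\PP$-hard, and matroid intersection $\PP$-complete (Corollary \ref{matroids}). In contrast, matroid intersection has fast randomized parallel algorithms for linearly represented matroids \citep{nsv}. Finally, we give an unconditional bound for procedures that learn about firms only by observing choices (Theorem \ref{rounds}).

The idea is to let a large wave of lay-offs carry a codeword. Firms are arranged in a line. The workers dismissed by the $t$th firm form, up to a few errors, a codeword that records the first $t$ steps of a computation. Each firm turns one codeword into the next by enforcing a cap on a group of workers, so one arrival still causes at most one dismissal. Finding that group is as hard as the computation itself. However, the cap affects a choice only when the applicants are correlated with one of the two codewords, and then the record can be recovered from the applicants and checked in parallel.

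Several ingredients are borrowed. A cap on a hidden group is a standard device in lower bounds for submodular optimization \citep{sf}. Chains of hidden groups give lower bounds on rounds of oracle queries in \citet{bs} and in \citet{cck}, who obtain the exponent $1/3$ for matroid intersection; Theorem \ref{rounds} adapts their method. \citet{dv} use list-decodable codes to turn oracle lower bounds into NP-hardness, by encoding a satisfying assignment in the hidden set. What we add is a chain of codewords for the successive stages of a computation, together with a way of placing the codewords for all inputs in a single choice function.

The paper proceeds as follows. Section \ref{prelim} contains the model. Section \ref{chains} introduces quota rules and chain markets. Section \ref{results} presents the main results, and Section \ref{conclusions} discusses their limits. Proofs are in the Appendix.

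\section{Preliminaries}\label{prelim}

A \textbf{market} $\M$ has finite disjoint sets $F$ of firms and $W$ of workers. From each set $S$ of agents on the other side, agent $i$ chooses a subset $C_i(S)$. We require \textbf{path-independence},
$$C_i(S\cup S')=C_i(C_i(S)\cup S'),$$
which is the conjunction of substitutability and consistency.\footnote{\textbf{Substitutability:} $S'\subseteq S$ implies $C_i(S)\cap S'\subseteq C_i(S')$. \textbf{Consistency:} $C_i(S)\subseteq S'\subseteq S$ implies $C_i(S')=C_i(S)$.} We also require the \textbf{law of aggregate demand}: $S'\subseteq S$ implies $|C_i(S')|\leq |C_i(S)|$. For $U\subseteq W$, let $\M[U]$ be the market in which only the workers in $U$ are present. A market is \textbf{many-to-one} if each worker has a list of acceptable firms and chooses the best available one.

A \textbf{matching} $\mu$ is a set of firm-worker pairs, and $\mu(i)$ is the set of partners of $i$. It is \textbf{individually rational} if $C_i(\mu(i))=\mu(i)$ for every $i$. A pair $(f,w)\notin\mu$ \textbf{blocks} $\mu$ if $w\in C_f(\mu(f)\cup\{w\})$ and $f\in C_w(\mu(w)\cup\{f\})$. An individually rational matching with no blocking pair is \textbf{stable}. Stable matchings exist \citep{blair}. We write $\mu\succeq_F\mu'$ if $C_f(\mu(f)\cup\mu'(f))=\mu(f)$ for every firm $f$.

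Let $F_w^\mu=\{f: w\in C_f(\mu(f)\cup\{w\})\}$. An individually rational matching is \textbf{worker-quasi-stable} if $\mu(w)\subseteq C_w(\mu(w)\cup T)$ for every $w$ and every $T\subseteq F_w^\mu$. In a many-to-one market, this says that no employed worker belongs to a blocking pair. Let $\mathcal{Q}^W$ be the set of such matchings, and define
$$\mathcal{T}^F[\mu](f)=C_f\big(\mu(f)\cup\{w: f\in C_w(F_w^\mu)\}\big).$$
We use two facts from \citet[Theorems 1 and 2]{bjm}. First, $(\mathcal{Q}^W,\succeq_F)$ is a lattice, and the join of $\mu$ and $\mu'$ assigns $C_f(\mu(f)\cup\mu'(f))$ to each firm $f$. We denote the meet by $\mu\wedge\mu'$. Second, $\mathcal{T}^F$ maps $\mathcal{Q}^W$ into itself, satisfies $\mathcal{T}^F[\mu]\succeq_F\mu$, and has the stable matchings as its fixed points. Iterating it from $\mu\in\mathcal{Q}^W$ therefore ends at a stable matching $\mathcal{F}^F(\mu)\succeq_F\mu$.

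As usual, $\PP$ is polynomial time and $\NC$ is polylogarithmic time on polynomially many processors.\footnote{Formally, $\NC$ refers to logspace-uniform Boolean circuits of polynomial size and polylogarithmic depth. See \citet{ghr}.} A problem is \textbf{$\PP$-hard} if every decision problem in $\PP$ can be solved in logarithmic space by building one instance of it and reading the answer. It is \textbf{$\PP$-complete} if it also lies in $\PP$. No $\PP$-hard problem is in $\NC$ unless $\NC=\PP$.

Hardness would be uninteresting if it were already present in a single choice. The next definition excludes this.

\begin{definition}
A sequence of markets $(\M_s)$ is \textbf{fast} if the agents of $\M_s$ can be listed in logarithmic space from $s$, written in unary, and one $\NC$ algorithm computes $C_i(S)$ from $s$, $i$, and $S$.
\end{definition}

In a fast sequence, testing stability, applying $\mathcal{T}^F$ once, and computing a join in $\mathcal{Q}^W$ are all in $\NC$.

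\section{Quota rules and chain markets}\label{chains}

Our firms rank workers and hire them in order, subject to a capacity and to caps on certain groups.

\begin{definition}\label{quota}
A \textbf{quota rule} consists of a strictly ranked set $E$ of eligible workers, a capacity $q$, a cap $c\leq q$, and a family $\mathcal{Z}$ of subsets of $E$, called groups, such that
\begin{equation}\label{split}
|Z\cap Z'|\leq 2c-q\quad\text{for all distinct } Z,Z'\in\mathcal{Z}.
\end{equation}
A set $I\subseteq E$ is \textbf{feasible} if $|I|\leq q$ and $|I\cap Z|\leq c$ for every $Z\in\mathcal{Z}$. The firm examines its eligible applicants from best to worst, and hires each one whose addition keeps the hired set feasible.
\end{definition}

With a single group, this is choice with a type-specific quota, familiar from school choice \citep{as}. For $S\subseteq E$, put
\begin{equation}\label{rank}
r(S)=\min\Big\{q,\ |S|,\ \min_{Z\in\mathcal{Z}}\big(c+|S\setminus Z|\big)\Big\},
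\end{equation}
and let $r(S)=r(S\cap E)$ in general. Let $S_w$ be the set of eligible members of $S$ ranked strictly above $w$.

\begin{lemma}\label{lemquota} (Facts about quota rules)
\begin{enumerate}[(i)]
\item The feasible sets are the independent sets of a matroid with rank function $r$.\footnote{These are elementary split matroids in the sense of \citet{bksyy}. We give the short proof for completeness.}
\item A worker $w\in S\cap E$ is hired from $S$ if and only if $r(S_w\cup\{w\})>r(S_w)$. The number hired is $r(S)$.
\item The rule is path-independent and satisfies the law of aggregate demand.
\end{enumerate}
\end{lemma}
\begin{proof}
See Subsection \ref{pquota} in the Appendix.
\end{proof}

We now arrange such firms in a line. Fix integers $s\geq1$, $k\geq0$, $\ell\geq0$, and an even $N>0$ with
\begin{equation}\label{slack}
(s+1)\ell\leq N/4.
\end{equation}
There are \textbf{cohorts} $W_1,\ldots,W_s$ of $2N$ workers each, and a cohort $W_0$ of $N$ workers. For each string $x\in\{0,1\}^k$ we are given a bit $v(x)$ and \textbf{keys} $K_t(x)\subseteq W_t$ with $|K_t(x)|=N$, for $t=0,\ldots,s$. In particular, $K_0(x)=W_0$. It is convenient to put $W_{s+1}=K_{s+1}(x)=\emptyset$.

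For $t=1,\ldots,s+1$ there is also a set $G_t$ of \textbf{messengers}, labeled by the triples $(i,b,j)$ with $1\leq i\leq k$, $b\in\{0,1\}$, and $1\leq j\leq 2N$. Let $G_t(x)$ consist of those with $b=x_i$. It has $L=2kN$ members.

\begin{definition}\label{chain}
The \textbf{chain market} $\M$ for these data is the following many-to-one market with firms $f_1,\ldots,f_{s+1}$.
\begin{enumerate}[(i)]
\item Workers in $G_t$ accept only $f_t$, and workers in $W_0$ accept only $f_1$. For $1\leq t\leq s$, workers in $W_t$ rank $f_t$ first and $f_{t+1}$ second, and accept no other firm.
\item Firm $f_t$ uses a quota rule on $E_t=G_t\cup W_{t-1}\cup W_t$. It ranks $G_t$ above $W_{t-1}$ and $W_{t-1}$ above $W_t$, with a fixed order inside each set. Write
$$Z_t(x)=G_t(x)\cup K_{t-1}(x)\cup K_t(x).$$
\item For $t\leq s$, the capacity is $q_t=L+2N$, the cap is $c_t=L+N+\ell$, and the groups are all the sets $Z_t(x)$.
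\item For $t=s+1$, the capacity is $q_t=L+N$, the cap is $c_t=L+N/2+\ell$, and the groups are the sets $Z_t(x)$ with $v(x)=0$.
\end{enumerate}
\end{definition}

For every $t$ we have $|Z_t(x)|=q_t$ and $2c_t-q_t=L+2\ell$. If $x\neq x'$, then $G_t(x)$ and $G_t(x')$ share at most $L-2N$ workers, so
\begin{equation}\label{overlap}
|Z_t(x)\cap Z_t(x')|\leq L.
\end{equation}
Thus \eqref{split} holds. A string $x$ is presented to the market through the set of workers
$$U(x)=W_0\cup\cdots\cup W_s\cup G_1(x)\cup\cdots\cup G_{s+1}(x).$$

\begin{lemma}\label{lemchain} (Facts about chain markets)
\begin{enumerate}[(i)]
\item For every set $U$ of workers, $\M[U]$ has a unique stable matching $\sigma_U$.
\item If $v(x)=1$, then $\sigma_{U(x)}$ employs every worker in $U(x)$.
\item If $v(x)=0$, then every individually rational matching of $\M[U(x)]$ leaves at least $N/4$ workers unemployed.
\end{enumerate}
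\end{lemma}
\begin{proof}
See Subsection \ref{pchain} in the Appendix.
\end{proof}

The following example shows how a wave of lay-offs passes from one key to the next.

\begin{example}\em
Let $s=N=2$ and $k=\ell=0$, so there are no messengers. Take $W_0=\{a_1,a_2\}$, $W_1=\{b_1,\ldots,b_4\}$, and $W_2=\{d_1,\ldots,d_4\}$, each ranked by index. Let $K_1=\{b_1,b_3\}$, $K_2=\{d_2,d_3\}$, and $v=0$.

Before $W_0$ enters, $f_1$ employs $W_1$ and $f_2$ employs $W_2$. The entrants exhaust the cap of $f_1$, which dismisses $K_1$. These workers exhaust the cap of $f_2$, which dismisses $K_2$. Firm $f_3$ can take only one of them. The stable matching is
$$\begin{pmatrix} f_1&f_2&f_3&\emptyset\\ \{a_1,a_2,b_2,b_4\}&\{b_1,b_3,d_1,d_4\}&\{d_2\}&\{d_3\}\end{pmatrix}.$$
Had $b_2$ and $b_4$ applied to $f_2$ instead, it would have kept its four best-ranked applicants, just as a firm without a cap does. \hfill $\Diamond$
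\end{example}

The last observation is what makes choices easy to evaluate. Say that a group $Z$ \textbf{binds} on $S\subseteq E$ if $c+|S\setminus Z|<\min\{q,|S|\}$. Equivalently, $|S\cap Z|>c$ and $|S\setminus Z|<q-c$. If no group binds, then $r(S)=\min\{q,|S|\}$. Define the \textbf{tilt} of $S$ towards a key by
$$\beta_t(S,x)=|S\cap K_t(x)|-|S\cap(W_t\setminus K_t(x))|.$$

\begin{lemma}\label{lembind}
Let $S\subseteq E_t$ satisfy $|S\cap Z_t(x)|>c_t$ and $|S\setminus Z_t(x)|\leq q_t-c_t$. Then:
\begin{enumerate}[(i)]
\item $x_i=1$ if and only if $S$ contains more than $N$ messengers with a label $(i,1,\cdot)$;
\item $\beta_{t-1}(S,x)>\ell$ or $\beta_t(S,x)>\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Subsection \ref{pchain} in the Appendix.
\end{proof}

\section{The complexity of re-equilibration and of meets}\label{results}

We let $x$ describe a Boolean circuit with $s$ gates, let $v(x)$ be its output, and let $K_t(x)$ encode the values of its first $t$ gates. By Lemma \ref{lemchain}, the market evaluates the circuit. By Lemma \ref{lembind}, whenever a group binds, the applicants reveal $x$ and are tilted towards a key. With a suitable code, this is enough to compute the firm's choice in parallel.

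\begin{theorem}\label{main}
There is a fast sequence $(\M_s)$ of many-to-one markets, satisfying path-independence and the law of aggregate demand, with the following properties.
\begin{enumerate}[(i)]
\item Every worker has at most two acceptable firms, and every $\M_s[U]$ has a unique stable matching.
\item Given $s$ in unary and $U$, it is $\PP$-complete to decide whether that matching employs all the workers in $U$.
\item It is $\PP$-hard to compute $\mathcal{F}^F(\mu)$ in $\M_s[U]$ from $s$, $U$, and $\mu\in\mathcal{Q}^W$. This holds even if $\mu$ was stable before its unemployed workers entered the market.
\end{enumerate}
\end{theorem}
\begin{proof}
See Subsection \ref{pmain} in the Appendix.
\end{proof}

\begin{remark}\label{two}\em
Two firms suffice. The odd-numbered firms have disjoint eligible sets, so they can be merged into one firm that hires the union of their choices. The same applies to the even-numbered firms. No worker is acceptable to two firms of equal parity, so the stable matching is unchanged. Both axioms are preserved, and the sequence remains fast. \hfill $\triangle$
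\end{remark}

We next turn to the question of \citet{bjm}. Here the entire market is fixed, including the set of workers, and the input is just the two matchings.

\begin{theorem}\label{meet}
There is a fast sequence $(\M_s^+)$ of many-to-one markets, satisfying path-independence and the law of aggregate demand, in which it is $\PP$-hard to compute the meet $\mu\wedge\mu'$ of two given worker-quasi-stable matchings.
\end{theorem}
\begin{proof}
See Subsection \ref{pmeet} in the Appendix.
\end{proof}

\begin{remark}\em
Theorems \ref{main} and \ref{meet} allow for unlimited preprocessing. Suppose that, for each $s$, some circuit of polynomial size and polylogarithmic depth solves one of these problems, however hard that circuit is to find. Then every problem in $\PP$ has such circuits. \hfill $\triangle$
\end{remark}

Each merged firm of Remark \ref{two} hires according to a matroid. Let $\rho_1$ and $\rho_2$ be the two rank functions. They can also be read as production functions in the model with salaries of \citet{kc}, where matroid rank functions satisfy gross substitutes \citep{murota}.

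\begin{corollary}\label{matroids}
There are two fixed sequences of matroids, with rank functions $\rho_1$ and $\rho_2$ computable in $\NC$, for which each of the following questions about a given set $U$ is $\PP$-complete.
\begin{enumerate}[(i)]
\item Is $U$ the union of an independent set of each matroid?
\item Do the restriction to $U$ of the first matroid and the dual of the restriction to $U$ of the second have a common independent set of size $|U|-\rho_2(U)$?
\item Is the submodular function $\rho_1(S)+\rho_2(S)-|S|$ nonnegative on all $S\subseteq U$?
\item If two firms with production functions $\rho_1$ and $\rho_2$ compete for the workers in $U$, who care only about salary and have zero reservation wages, is total output in competitive equilibrium equal to $|U|$?
\end{enumerate}
\end{corollary}
\begin{proof}
See Subsection \ref{pmatroids} in the Appendix.
\end{proof}

The preceding results exclude shortcuts only if $\NC\neq\PP$. No assumption is needed when firms' rules are private. A \textbf{choice procedure} works in rounds. In each round it submits sets of applicants to firms and observes their choices. The sets may depend arbitrarily on earlier answers and on random draws.

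\begin{theorem}\label{rounds}
Fix $a\geq1$. Consider many-to-one markets with $n$ agents in which every firm uses a quota rule with at most one group, and only these groups are unknown. A choice procedure that submits at most $n^a$ sets per round, and decides with probability at least $2/3$ whether stable matchings employ every worker, needs $\Omega\big((n/\log n)^{1/3}\big)$ rounds.
\end{theorem}
\begin{proof}
See Subsection \ref{prounds} in the Appendix.
\end{proof}

\section{Conclusions}\label{conclusions}

Under the law of aggregate demand, stable matchings form a distributive lattice with explicit operations, and no lay-off chain branches. We have shown that reaching that lattice can nevertheless be as sequential as any polynomial-time computation. The same is true of the meet of quasi-stable matchings. Explicit formulas for these objects must therefore rest on further assumptions, unless $\NC=\PP$.

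Our results concern the whole domain of path-independent choice functions satisfying the law of aggregate demand. The hard rules were designed for the purpose. They have many eligible workers and are specified by an algorithm, not by a list of acceptable sets. We do not settle whether the one-to-one model with explicit preference lists is $\PP$-complete. Nor do we settle the case in which each firm has a bounded number of eligible workers. We also leave open whether the exponent in Theorem \ref{rounds} is optimal.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lemquota}}\label{pquota}

(i) Subsets of feasible sets are feasible, and every feasible subset of $S\subseteq E$ has at most $r(S)$ members. It suffices to show that every maximal feasible $I\subseteq S$ has at least $r(S)$ members. This is clear if $|I|=q$ or $I=S$. Otherwise, each $w\in S\setminus I$ lies in a group $Z$ with $|I\cap Z|=c$. Two distinct such groups would give $|I|\geq 2c-|Z\cap Z'|\geq q$ by \eqref{split}. So there is just one, and it contains $S\setminus I$. Hence $|I|=c+|S\setminus Z|\geq r(S)$.

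\smallskip\noindent
(ii) At every stage, the workers hired so far form a maximal feasible subset of those examined. Apply (i).

\smallskip\noindent
(iii) The law of aggregate demand holds because $r$ is nondecreasing. If $w\in S'\subseteq S$, then $S'_w\subseteq S_w$, so (ii) and the submodularity of $r$ give substitutability. Finally, if $C(S)\subseteq S'\subseteq S$, then $C(S)\subseteq C(S')$ and $|C(S')|\leq|C(S)|$. This gives consistency. \hfill $\square$

\subsection{Proofs of Lemmas \ref{lemchain} and \ref{lembind}}\label{pchain}

Write $r_t$ for the function \eqref{rank} of firm $f_t$.

\medskip\noindent\emph{Proof of Lemma \ref{lemchain}.}
(i) Let $\mu$ be stable in $\M[U]$. Put $R_0=U\cap W_0$ and $R_t=(U\cap W_t)\setminus\mu(f_t)$ for $1\leq t\leq s$. The workers who are matched to $f_t$, or who prefer it to their assignment, form the set
$$O_t=R_{t-1}\cup\big(U\cap(G_t\cup W_t)\big).$$
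If $w\in O_t\setminus\mu(f_t)$, stability gives $w\notin C_{f_t}(\mu(f_t)\cup\{w\})$. By substitutability, $w\notin C_{f_t}(O_t)$. Thus $C_{f_t}(O_t)\subseteq\mu(f_t)\subseteq O_t$, and consistency and individual rationality yield
\begin{equation}\label{recursion}
\mu(f_t)=C_{f_t}(O_t).
\end{equation}
This determines $\mu(f_1),R_1,\mu(f_2),R_2,\ldots$ in turn.

\smallskip\noindent
(ii) Let $U=U(x)$. We have $|R_0|=N$. Suppose that $t\leq s$ and $|R_{t-1}|=N$. The set $G_t(x)\cup R_{t-1}$ has $L+N\leq c_t$ members and is ranked above $W_t$, so all of it is hired. Every group misses $N\geq q_t-c_t$ members of $W_t$, and $|O_t|\geq q_t$. Hence $r_t(O_t)=q_t$. The firm therefore hires exactly $N$ members of $W_t$, and $|R_t|=N$.

It remains to consider $O_{s+1}=G_{s+1}(x)\cup R_s$, which has $q_{s+1}$ members. Since $v(x)=1$, every group of $f_{s+1}$ has the form $Z_{s+1}(x')$ with $x'\neq x$. Such a group misses at least $2N$ members of $G_{s+1}(x)$, so it does not bind. The last firm hires all of $O_{s+1}$, and nobody is unemployed.

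\smallskip\noindent
(iii) Let $K=\bigcup_{t=1}^{s+1}Z_t(x)\subseteq U(x)$, so that $|K|=(s+1)(L+N)$ and $K\cap E_t=Z_t(x)$. Since $v(x)=0$, the set $Z_t(x)$ is a group of $f_t$ for every $t$. The number of members of $K$ who can be employed is therefore at most
$$\sum_{t=1}^{s+1}c_t=|K|-N/2+(s+1)\ell\leq|K|-N/4,$$
where the inequality is \eqref{slack}. \hfill $\square$

\medskip\noindent\emph{Proof of Lemma \ref{lembind}.}
(i) Recall that $|Z_t(x)|=q_t$, and note that $q_t-c_t\leq N$. So $S$ misses fewer than $N$ members of $Z_t(x)$ and has at most $N$ members outside it. The $2N$ messengers labeled $(i,1,\cdot)$ all lie inside $Z_t(x)$ if $x_i=1$, and all lie outside it if $x_i=0$.

\smallskip\noindent
(ii) More than $c_t-L$ members of $S$ belong to the two keys. At most $q_t-c_t$ belong to the rest of the two cohorts. Hence $\beta_{t-1}(S,x)+\beta_t(S,x)>2c_t-q_t-L=2\ell$. \hfill $\square$

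\subsection{Proof of Theorem \ref{main}}\label{pmain}

We first describe the code, which is a Reed--Solomon code concatenated with the Hadamard code. Given $s\geq2$, let $d$ be the least power of two with $d\geq4(s+1)$. Let $B=32d^3$, let $p$ be the least prime with $p\geq4dBs$, and let $m=\lceil\log_2p\rceil$. Put
$$\Omega=\FF_p\times\{0,1\}^m,\qquad N=|\Omega|=p2^m,\qquad \ell=N/d.$$
These numbers are polynomial in $s$ and computable in logarithmic space. Moreover, $N$ is even, $\ell$ is a positive integer, and \eqref{slack} holds.

Identify elements of $\FF_p$ with their $m$-bit expansions, and let $\langle\cdot,\cdot\rangle$ be the inner product modulo $2$. For a polynomial $h\in\FF_p[X]$ of degree less than $s$, define
$$K[h]=\big\{(\alpha,u,\langle h(\alpha),u\rangle):(\alpha,u)\in\Omega\big\}\subseteq\Omega\times\{0,1\}.$$

\begin{lemma}\label{decode}
There is an $\NC$ algorithm that, given $S\subseteq\Omega\times\{0,1\}$, outputs a list of polynomially many polynomials. The list contains every $h$ of degree less than $s$ such that $|S\cap K[h]|-|S\setminus K[h]|\geq\ell$.
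\end{lemma}

\begin{remark}\em
This is the list decoder of \citet{sudan}, applied to the concatenated code as in \citet{stv}. We include the argument to check that it runs in parallel. \hfill $\triangle$
\end{remark}

\noindent\begin{proof}[Proof of Lemma \ref{decode}]
For $\alpha\in\FF_p$ and $y\in\{0,1\}^m$, let
$$\varphi_\alpha(y)=2^{-m}\sum_{u}\big(\mathbf{1}_S(\alpha,u,0)-\mathbf{1}_S(\alpha,u,1)\big)(-1)^{\langle y,u\rangle}.$$
Parseval's identity gives $\sum_y\varphi_\alpha(y)^2\leq1$. Thus
$$\Lambda=\{(\alpha,\gamma)\in\FF_p^2:\varphi_\alpha(\gamma)\geq1/(2d)\}$$
has at most $4d^2p$ elements. It is computed in $\NC$ by direct summation.

Let $h$ satisfy the hypothesis, which says that $\sum_\alpha\varphi_\alpha(h(\alpha))\geq p/d$. Each term is at most $1$, so $(\alpha,h(\alpha))\in\Lambda$ for at least $p/(2d)$ values of $\alpha$.

Put $A=\lfloor p/(4d)\rfloor$. Then $A>p/(8d)$ and $AB>|\Lambda|$. Hence some nonzero $Q\in\FF_p[X,Y]$ with $\deg_XQ<A$ and $\deg_YQ<B$ vanishes on $\Lambda$. Finding one means finding a nonzero solution of a homogeneous linear system over $\FF_p$, which is in $\NC$ \citep{bgh,mulmuley}. The polynomial $Q(X,h(X))$ has degree less than $A+Bs\leq p/(2d)$ and at least $p/(2d)$ roots, so it is zero.

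Let $e$ be the multiplicity of $Y-h(X)$ in $Q$, so $1\leq e<B<p$. Put $H=\partial_Y^{e-1}Q$. Then $H(X,h(X))=0$, while $(\partial_YH)(X,h(X))$ is a nonzero polynomial of degree less than $p$. Choose $\alpha\in\FF_p$ at which it does not vanish. In the ring $\FF_p[X]/((X-\alpha)^s)$, start from the constant $y_0=h(\alpha)$ and apply Newton's iteration
$$y_{j+1}=y_j-\frac{H(X,y_j)}{(\partial_YH)(X,y_j)}.$$
The denominators are units, and $y_j\equiv h$ modulo $(X-\alpha)^{\min\{2^j,s\}}$. After $\lceil\log_2s\rceil$ steps we obtain $h$.

Each step is in $\NC$, since powers are computed by repeated squaring and units are inverted by a geometric series. The algorithm runs the iteration in parallel for all $e<B$, all $\alpha\in\FF_p$, and all $y_0\in\FF_p$. It discards the runs in which a denominator is not a unit.
\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{main}.}
Let $k=2s\lceil\log_2s\rceil$. A string $x\in\{0,1\}^k$ specifies, for each $i=1,\ldots,s$, two indices $j,j'\in\{0,\ldots,i-1\}$, read in binary and reduced modulo $i$. Define $v_0(x)=1$ and
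\begin{equation}\label{gate}
v_i(x)=1-v_j(x)v_{j'}(x).
\end{equation}
Deciding whether $v_s(x)=1$ is the circuit value problem for NAND gates, which is $\PP$-complete \citep{ghr}. Define the \emph{records}
$$h_{t,x}(X)=\sum_{i=1}^tv_i(x)X^{i-1},\qquad t=0,\ldots,s.$$
Let $W_1,\ldots,W_s$ be copies of $\Omega\times\{0,1\}$, and let $W_0$ be a copy of $K[0]$. Let $K_t(x)$ be the copy of $K[h_{t,x}]$ in $W_t$, and put $v(x)=v_s(x)$. Let $\M_s$ be the resulting chain market. Lemma \ref{lemquota} gives both axioms, and Lemma \ref{lemchain} (i) gives part (i).

\medskip\noindent\textbf{Claim: the sequence $\boldsymbol{(\M_s)}$ is fast.}
The agents are easily listed, and workers' choices are trivial. By Lemma \ref{lemquota} (ii), it suffices to compute $r_t(S)$ in $\NC$ for $S\subseteq E_t$.

Given $x$ and $t$, we can test in $\NC$ whether a polynomial equals $h_{t,x}$. We check that its first $t$ coefficients lie in $\{0,1\}$ and satisfy \eqref{gate}, and that the others vanish. These checks run in parallel. Also, for $1\leq t\leq s$, each of $h_{t-1,x}$ and $h_{t,x}$ is obtained from the other by evaluating one gate or erasing one coefficient. Now proceed as follows.
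\begin{enumerate}[1.]
\item Set $\hat x_i=1$ if $S$ contains more than $N$ messengers labeled $(i,1,\cdot)$, and $\hat x_i=0$ otherwise.
\item Apply Lemma \ref{decode} to $S\cap W_{t-1}$ and test whether the list contains $h_{t-1,\hat x}$. If $t\leq s$, do the same for $S\cap W_t$ and $h_{t,\hat x}$.
\item If a record is found, compute $Z_t(\hat x)$ from it and determine whether this set is a group of $f_t$. For $t=s+1$, the record $h_{s,\hat x}$ contains the required bit $v(\hat x)$.
\item If a record is found and $Z_t(\hat x)$ is a group, output $\min\{q_t,|S|,c_t+|S\setminus Z_t(\hat x)|\}$. Otherwise output $\min\{q_t,|S|\}$.
\end{enumerate}
The output is a minimum of some of the terms in \eqref{rank}, including $q_t$ and $|S|$. If no group binds on $S$, it is correct. If $Z_t(x)$ binds, Lemma \ref{lembind} (i) gives $\hat x=x$, so this is the only binding group. By Lemma \ref{lembind} (ii) and Lemma \ref{decode}, a record is found in step 2. The binding term is then included, and the output is again correct. This proves the Claim.

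\medskip\noindent
(ii) The problem is in $\PP$ by \eqref{recursion}. The set $U(x)$ is computable from $x$ in logarithmic space, since it does not involve the keys $K_t(x)$ for $t\geq1$. By Lemma \ref{lemchain}, all its members are employed if and only if $v_s(x)=1$.

\smallskip\noindent
(iii) In $\M_s[U(x)]$, let $\mu(f_t)=W_t$ for $1\leq t\leq s$ and $\mu(f_{s+1})=\emptyset$. Each group of $f_t$ contains only $N$ members of $W_t$, so $\mu$ is individually rational. Every employed worker has her first choice. Hence $\mu$ is worker-quasi-stable, and it is stable once its unemployed workers are removed. By uniqueness, $\mathcal{F}^F(\mu)=\sigma_{U(x)}$, and the result follows from (ii). \hfill $\square$

\subsection{Proof of Theorem \ref{meet}}\label{pmeet}

We obtain $\M_s^+$ from $\M_s$ by two changes, neither of which depends on $x$.
\begin{enumerate}[(a)]
\item For each $t$, add a worker $y_t$ and two disjoint sets $Y_t$ and $Y'_t$ of $q_t$ workers each. They accept only $f_t$ and belong to no group. Firm $f_t$ ranks $Y_t\cup Y'_t$ first, then $y_t$, and then $E_t$ as before. Its capacity becomes $q_t+1$, while its cap and groups are unchanged.
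\item For each worker $w$ of $\M_s$, add a firm $g_w$ with one position and a worker $e_w$ who accepts only $g_w$. Firm $g_w$ ranks $e_w$ above $w$ and accepts nobody else. Worker $w$ puts $g_w$ at the top of her list.
\end{enumerate}
By \eqref{overlap} and $\ell\geq1$, condition \eqref{split} still holds, so both axioms are satisfied. If $Z_t(x)$ binds on $S$ under the new capacity, then $|S\cap Z_t(x)|>c_t$ and $|S\setminus Z_t(x)|\leq q_t-c_t$. Thus Lemma \ref{lembind} applies to $S\cap E_t$. The algorithm of Subsection \ref{pmain}, with $q_t+1$ in place of $q_t$, shows that $(\M_s^+)$ is fast.

Given $x$, write $U=U(x)$ and define
$$\mu(f_t)=Y_t\cup\{y_t\},\qquad \mu'(f_t)=Y'_t\cup\{y_t\},\qquad
\mu(g_w)=\mu'(g_w)=\begin{cases}\{e_w\}&\text{if } w\in U,\\ \{w\}&\text{if } w\notin U.\end{cases}$$
Both matchings are computable in logarithmic space. They are individually rational and give every employed worker her first choice, so they are worker-quasi-stable. Let $\M^\circ$ be obtained from $\M_s^+$ by removing all the sets $Y_t$ and $Y'_t$, and the workers $e_w$ with $w\notin U$.

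\medskip\noindent\textbf{Claim: the common lower bounds of $\boldsymbol{\mu}$ and $\boldsymbol{\mu'}$ in $\boldsymbol{\mathcal{Q}^W}$ are the worker-quasi-stable matchings of $\boldsymbol{\M^\circ}$.}
A matching that employs no removed worker is worker-quasi-stable in $\M_s^+$ if and only if it is so in $\M^\circ$, because unemployed workers impose no condition.

Let $\nu$ be a common lower bound. Suppose $\nu(f_t)$ contains a member of $Y_t$. Then $\mu'(f_t)\cup\nu(f_t)$ contains at least $q_t+1$ workers who rank above $y_t$ and belong to no group. So $y_t$ is rejected from this set, contradicting $\mu'\succeq_F\nu$. The argument for $Y'_t$ is symmetric. If $w\notin U$, then $\mu\succeq_F\nu$ excludes $e_w\in\nu(g_w)$. Thus $\nu$ employs no removed worker.

Conversely, let $\nu$ be worker-quasi-stable in $\M^\circ$. For every firm $f$, the set $\mu(f)$ is feasible, fills the capacity of $f$, and ranks above every member of $\nu(f)\setminus\mu(f)$. Hence $\mu\succeq_F\nu$, and likewise $\mu'\succeq_F\nu$. This proves the Claim.

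\medskip
Every stable matching of $\M^\circ$ contains the pairs $(f_t,y_t)$, the pairs $(g_w,e_w)$ for $w\in U$, and the pairs $(g_w,w)$ for $w\notin U$, because each consists of mutual first choices. Once $y_t$ is hired, $f_t$ chooses among the remaining workers exactly as in $\M_s$. The remaining pairs therefore form a stable matching of $\M_s[U]$, which must be $\sigma_U$. So $\M^\circ$ has a unique stable matching $\sigma^\circ$.

For every worker-quasi-stable matching $\nu$ of $\M^\circ$, we have $\sigma^\circ=\mathcal{F}^F(\nu)\succeq_F\nu$, with the operator taken in $\M^\circ$. As $\sigma^\circ$ is itself worker-quasi-stable, the Claim gives $\mu\wedge\mu'=\sigma^\circ$. By Lemma \ref{lemchain}, this meet employs all of $U(x)$ if and only if $v_s(x)=1$. \hfill $\square$

\subsection{Proof of Corollary \ref{matroids}}\label{pmatroids}

In $\M_s$, let $\rho_1=\sum_{t\text{ odd}}r_t$ and $\rho_2=\sum_{t\text{ even}}r_t$. The sets $E_t$ of equal parity are disjoint, so these are rank functions of direct sums of matroids. They are computable in $\NC$ by the Claim in Subsection \ref{pmain}.

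The four questions have the same answer. Questions (i) and (ii) are equivalent because a set is independent exactly when its complement contains a basis of the dual. Questions (i) and (iii) are equivalent by the matroid union theorem, and (i) can be decided in polynomial time \citep[Chapter 42]{schrijver}. A competitive equilibrium exists by gross substitutes and maximizes total output. Since $\rho_i(S)\leq|S|$, with equality exactly for independent sets, (iv) is also equivalent to (i).

Take $U=U(x)$. If $v_s(x)=1$, the workers that $\sigma_U$ assigns to odd and to even firms form the partition required in (i). If $v_s(x)=0$, no such partition exists, by Lemma \ref{lemchain} (iii). \hfill $\square$

\subsection{Proof of Theorem \ref{rounds}}\label{prounds}

Consider a chain market with $k=0$, so that each firm has at most one group. Let $N$ be the least multiple of $4(s+1)$ that is at least $32(a+3)(s+1)^2\ln n$, and put $\ell=N/(4(s+1))$. For large $n$ we can take $s=\Theta((n/\log n)^{1/3})$ and have at most $n$ agents. Add firms that hire nobody to reach exactly $n$.

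Divide each of $W_1,\ldots,W_s$ into $N$ pairs. Form $K_t$ by taking one worker from each pair, uniformly and independently, and draw the bit $v$ uniformly and independently. By Lemma \ref{lemchain}, the procedure must determine $v$. For a fixed set $S$ and $1\leq t\leq s$, the tilt $\beta_t(S)$ is a sum of $N$ independent variables in $[-1,1]$ with mean zero. Hoeffding's inequality gives
\begin{equation}\label{hoeffding}
\Pr[\beta_t(S)>\ell]\leq e^{-\ell^2/(2N)}\leq n^{-a-3}.
\end{equation}

Suppose the procedure uses at most $s$ rounds, and fix its random draws. Consider a \emph{simulated} run in which, in round $j$, firms $f_1,\ldots,f_j$ answer truthfully and the others answer as if they had no group. The sets submitted in round $j$ of this run depend only on $K_1,\ldots,K_{j-1}$. Its final output does not depend on $v$, so it is correct with probability $1/2$.

By Lemmas \ref{lemquota} (ii) and \ref{lembind} (ii), a simulated answer of $f_t$ with $t>j$ is truthful unless one of the at most $n$ initial segments of the submitted set has tilt greater than $\ell$ towards $K_{t-1}$ or $K_t$. These keys are independent of the sets submitted in round $j$. By \eqref{hoeffding} and a union bound, some simulated answer is false with probability at most $s\cdot n^a\cdot 2n\cdot n^{-a-3}\leq2/n$. Outside this event, the real and simulated runs coincide. The procedure is therefore correct with probability at most $1/2+2/n$, which is less than $2/3$ for large $n$. \hfill $\square$

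\end{document}
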